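# On the derivation Lie algebra of a free Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the homology of the Lie algebra of positive derivations of a free Lie algebra of rank $n$, the target of the Johnson homomorphism. In each homological degree it agrees with the stable homology up to a weight which is quadratic in $n$. This follows from a restriction, valid in every rank and every weight, on the Young diagrams that can occur in it.

## 1. Introduction

Let $L(V)=\bigoplus_{d\ge1}L_d(V)$ be the free Lie algebra on $V=\mathbb Q^n$, and let
$$\mathfrak d_n=\bigoplus_{w\geq 1}\mathrm{Hom}(V,L_{w+1}(V))$$
be its Lie algebra of positive derivations, graded by the *weight* $w$. It receives the Johnson homomorphism of the group $\mathrm{IA}_n\subset \mathrm{Aut}(F_n)$ and, for $n=2g$, that of the Torelli group of a genus $g$ surface with one boundary component.

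Kupers and Randal-Williams [KRW], and independently Felder, Naef and Willwacher [FNW], proved that Torelli Lie algebras are stably Koszul. In [KRW] this is used to constrain the kernel of the Johnson homomorphism, and Naef and Willwacher [NW] have since settled stable injectivity. Dotsenko [Do] computed the stable homology of $\mathfrak d_n$. These results apply to weights bounded by a linear function of the rank, where invariant theory is stable. In this paper we go beyond that range for $\mathfrak d_n$.

For partitions $\lambda$ and $\mu$, of lengths $\ell(\lambda)$ and $\ell(\mu)$, let $V_{\lambda,\mu}$ be the irreducible $\mathrm{GL}_n$-representation of highest weight $(\lambda_1,\lambda_2,\dots,0,\dots,-\mu_2,-\mu_1)$. If $\ell(\lambda)+\ell(\mu)>n$, we take its multiplicity in any representation to be zero. In $H_i(\mathfrak d_n)$ it can only occur in weight $|\lambda|-|\mu|$. We call its multiplicity *stable* if it is the same in all ranks $\geq n$.

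**Theorem A.** *Let $i,w\geq1$. If $n\geq (2i+1)\big(\sqrt{w+i}+i+1\big)$, then all multiplicities in the weight $w$ part of $H_i(\mathfrak d_n)$ are stable.*

So for fixed $i$, Dotsenko's computation determines $H_i(\mathfrak d_n)$ up to weight about $n^2/(2i+1)^2$. The Chevalley–Eilenberg complex itself is far from stable in this range. Theorem A is a consequence of the following result, in which the weight is unrestricted.

**Theorem B.** *Let $i\geq 1$ and $j\geq0$. If $V_{\lambda,\mu}$ occurs in $H_i(\mathfrak d_n)$, for any $n$, then*
$$\ell(\lambda)\leq j+i(i+1)(\lambda_{j+1}+2).$$
*For any $\lambda$ and $\mu$, the multiplicity of $V_{\lambda,\mu}$ in $H_i(\mathfrak d_n)$ is stable as soon as*
$$n\geq j+i(i+1)(\lambda_{j+1}+2)+i+1.$$

In particular, an unstable multiplicity requires $\lambda$ to contain a rectangle with about $n/2$ rows and about $n/(2i(i+1))$ columns. We also prove a version of the first statement with coefficients (Corollary 4.2).

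**Remark.**

(i) For $i=1$ a quadratic range is already known, with a better constant. Using a theorem of Kassabov [Ka], Morita determined the abelianisation of $\mathfrak d_n$ up to weight $n(n-1)$; see [ES, Section 5] and [MSS]. This is the closest earlier result, and Theorem A extends it to all homological degrees. In degree one a bound of this size comes from choosing a generator which occurs rarely, and we claim no novelty for that idea.

(ii) Our motivating problem was the injectivity of the Johnson homomorphism outside the stable range. We fall short of it: the theorems concern the target of this homomorphism, and not its kernel. Section 6 explains what is missing.

**Outline of proofs.** We prove the first part of Theorem B by induction on $i$, for the larger class of Lie algebras of derivations which vanish on some of the generators.

1. *Trade coefficients for frozen generators.* The automorphism group of a free nilpotent Lie algebra has an open orbit on tuples of elements, with complement of high codimension. Hence homology with coefficients in polynomials in $\ell$ Lie elements is controlled by homology with trivial coefficients, after freezing $\ell$ generators. The same geometry shows that a cohomology class of degree $i$ is detected by automorphisms moving only $i$ generators.

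2. *Move only the short rows.* By Kostant's theorem, the generators that move can be taken to have small total degree. The rare occurrences of these generators cut a word into few pieces.

3. *Induct.* These pieces form a coefficient system of the kind treated in (1), and it appears in a lower homological degree.

Once $\lambda$ is known to have few rows, invariant theory shows that its multiplicity is stable.

## 2. Preliminaries

We work over $\mathbb Q$. The letters $A,B,X,Y,Z$ denote finite-dimensional vector spaces, and representations of algebraic groups are rational.

### 2.1. Representations of general linear groups

The irreducible representations of $\mathrm{GL}(A)$ are indexed by their highest weights $\alpha=(\alpha_1\geq\dots\geq\alpha_a)\in\mathbb Z^a$, where $a=\dim A$.

**Definition 2.1.** Let $M$ be irreducible with highest weight $\alpha$. Its *height* $\mathrm{ht}(M)$ is the number of positive entries of $\alpha$, and its *degree* is $\deg M=\sum_l\alpha_l$. For integers $j,m\geq0$, we say that $M$ is *$(j,m)$-thin* if at most $j$ entries of $\alpha$ exceed $m$.

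We will use three standard facts.

*Branching.* If $A=A'\oplus Z$ with $\dim Z=\ell$, then the highest weight $\alpha'$ of any $\mathrm{GL}(A')$-constituent of $M$ satisfies $\alpha_l\geq\alpha'_l\geq\alpha_{l+\ell}$.

*Pieri's rule.* The highest weight of any constituent of $M\otimes A$ is obtained by adding $1$ to one entry of $\alpha$.

*Kostant's theorem* [Ko]. Let $A=X\oplus Y$ with $\dim X=x$, and let $\mathfrak n=\mathrm{Hom}(Y,X)\subset\mathfrak{gl}(A)$. The $\mathrm{GL}(X)\times\mathrm{GL}(Y)$-constituents of $H^s(\mathfrak n;M)$ have highest weights
$$\big(\alpha_{\pi(l)}-\pi(l)+l\big)_{1\leq l\leq a}.$$
Here $\pi$ runs over the permutations which increase on $\{1,\dots,x\}$ and on $\{x+1,\dots,a\}$ and satisfy $\sum_{l\leq x}(\pi(l)-l)=s$.

**Lemma 2.2.** *Let $i\geq 1$, and let $M$ be $(j,m)$-thin of height $k\geq j+2i$. Choose $\dim X=k-i$. If $0\leq s\leq i$ and $M_X\otimes M_Y$ is a constituent of $H^s(\mathfrak n;M)$, then:*

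1. *$M_X$ is $(j,m)$-thin and $\mathrm{ht}(M_X)\geq k-2i$;*
2. *$\deg M_Y\leq 2im+s$;*
3. *if $s=0$, then $\mathrm{ht}(M_Y)>0$.*

*Proof.* For $l\leq x$ the numbers $\pi(l)-l$ are non-negative, weakly increasing, and have sum $s$. So $\pi(l)=l$ for $l\leq x-s$. Moreover the $l$th entry of the highest weight of $M_X$ is at most $\alpha_l$. As $x-s\geq k-2i$, this gives (1).

We have $\deg M_Y=s+\sum_{l>x}\alpha_{\pi(l)}$, and all indices $\pi(l)$ in this sum exceed $k-2i\geq j$. So at most $2i$ of the terms $\alpha_{\pi(l)}$ are positive, and each is at most $m$. This gives (2).

If $s=0$, the highest weight of $M_Y$ begins with $\alpha_{k-i+1}>0$. ∎

### 2.2. Relative derivations

Put $L=L(A\oplus B)$ and
$$\mathfrak u(A|B)=\mathrm{Hom}(A,\,B\oplus L_{\geq2}).$$
We regard this as a Lie algebra of derivations of $L$ which vanish on $B$, and call the generators in $B$ *frozen*. It is graded by weight, with $\mathrm{Hom}(A,B)$ in weight $0$. We have $\mathfrak u(\mathbb Q^n|0)=\mathfrak d_n$.

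Modules over $\mathfrak u(A|B)$ will always have a compatible action of $\mathrm{GL}(A)$, so their homology groups are $\mathrm{GL}(A)$-representations.

**Definition 2.3.** A $\mathfrak u(A|B)$-module has *width $\leq\ell$* if it is a direct summand of a direct sum of modules $\mathrm{Sym}^d(L\otimes\mathbb Q^\ell)$, $d\geq0$.

A tensor product of modules of widths $\leq\ell$ and $\leq\ell'$ has width $\leq\ell+\ell'$. The module $L$ has width $\leq1$. So do the tensor algebra $T(A\oplus B)$ and its augmentation ideal, because the Poincaré–Birkhoff–Witt isomorphism $\mathrm{Sym}(L)\cong T(A\oplus B)$ commutes with derivations and automorphisms of $L$.

### 2.3. Automorphism groups

Fix $N\geq1$ and put $\bar L=L/L_{>N+1}$. The automorphisms of $\bar L$ which fix $B$ pointwise form an algebraic group. Let $\mathbb G_m$ act linearly on $\bar L$, with weight $d-1$ on $L_d$. This action normalises that group, and we write $G(A|B)$ for the semidirect product.

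The group $G(A|B)$ acts linearly on $\bar L$. It has Levi factor $\mathrm{GL}(A)\times\mathbb G_m$, and the Lie algebra of its unipotent radical is the quotient of $\mathfrak u(A|B)$ by the part of weight $>N$.

In characteristic zero, the cohomology of a linear algebraic group is the Levi-invariant part of the Lie algebra cohomology of its unipotent radical [Ho]. Let $M$ be an irreducible $\mathrm{GL}(A)$-representation. We make it a $G(A|B)$-representation by letting $\mathbb G_m$ act with weight $w\leq N$ and the unipotent radical act trivially. All weights in $\mathfrak u(A|B)$ and $L$ are non-negative, so the truncations do not affect weight $w$. Hence
$$H^p\big(G(A|B);\,M\otimes \mathrm{Sym}^d(\bar L\otimes\mathbb Q^\ell)^\vee\big)\cong\mathrm{Hom}_{\mathrm{GL}(A)}\big(H_p(\mathfrak u(A|B);\mathrm{Sym}^d(L\otimes\mathbb Q^\ell))_w,\;M\big).\tag{1}$$

## 3. Freezing generators

Let $A=A'\oplus Z$ with $\dim Z=\ell$. Consider the vector space
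$$E=\mathrm{Hom}(Z,\bar L)\cong\bar L\otimes\mathbb Q^\ell,$$
on which $G(A|B)$ acts through $\bar L$. Its ring of functions is $\mathcal O(E)=\bigoplus_d\mathrm{Sym}^d(E)^\vee$.

**Proposition 3.1.** *Let $M$ be a $G(A|B)$-representation, and suppose that $\dim A'\geq\max(p,1)$. Then restriction, followed by evaluation at the inclusion $Z\subset\bar L$, is an injection*
$$H^p\big(G(A|B);M\otimes\mathcal O(E)\big)\longrightarrow H^p\big(G(A'|Z\oplus B);M\big).$$
*In particular the restriction map $H^p(G(A|B);M)\to H^p(G(A'|Z\oplus B);M)$ is injective.*

*Proof.* We may assume that $Z\neq0$. Write $G=G(A|B)$ and $H=G(A'|Z\oplus B)$. The stabiliser of the inclusion $Z\subset\bar L$ is $H$.

An endomorphism of $\bar L$ fixing $B$ is invertible exactly when it induces an automorphism of $A=\bar L/(B\oplus\bar L_{\geq2})$. So the orbit $U\cong G/H$ is the open subset of $E$ consisting of the maps whose composite $Z\to\bar L\to A$ is injective. Its complement has codimension $\dim A-\ell+1=\dim A'+1$. As $E$ is smooth and affine, the vanishing of local cohomology below the codimension gives
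$$H^0(U;\mathcal O)=\mathcal O(E),\qquad H^q(U;\mathcal O)=0\quad\text{for }0<q<\dim A'.$$

The spectral sequence for induction from $H$ to $G$ [Ja, I.4.5, I.4.8, I.5.12] has the form
$$E_2^{p,q}=H^p\big(G;M\otimes H^q(U;\mathcal O)\big)\Longrightarrow H^{p+q}(H;M).$$
Differentials into position $(p,0)$ come from the rows $1\leq q\leq p-1$, and these rows vanish. So the edge homomorphism is injective. The last statement holds because the constants are a direct summand of $\mathcal O(E)$. ∎

**Corollary 3.2.** *Fix $j,m,p\geq0$ and an integer $h\geq p$. Suppose that, for all $A$ and $B$, every $(j,m)$-thin constituent of $H_p(\mathfrak u(A|B))$ has height $\leq h$. Then, for all $A$ and $B$ and every module $\Phi$ of width $\leq\ell$, every $(j,m)$-thin constituent of $H_p(\mathfrak u(A|B);\Phi)$ has height $\leq h+\ell$.*

*Proof.* We may take $\Phi=\mathrm{Sym}^d(L\otimes\mathbb Q^\ell)$. Let $M$ be $(j,m)$-thin of height $>h+\ell$. Give it any weight $w$, and choose $N\geq \max(w,1)$. Since $\dim A>h+\ell$, we can write $A=A'\oplus Z$ with $\dim Z=\ell$ and $\dim A'>h\geq p$.

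By the branching rule, the composition factors of $M$ as a $G(A'|Z\oplus B)$-representation are $(j,m)$-thin and have height $>h$. By the hypothesis and (1), each of them has vanishing $p$th cohomology. Therefore $H^p(G(A'|Z\oplus B);M)=0$. By Proposition 3.1 and (1), $M$ does not occur in $H_p(\mathfrak u(A|B);\Phi)_w$. ∎

## 4. Bounding the number of rows

Fix $j,m\geq0$. In this section "thin" means $(j,m)$-thin, and we put
$$h_i=j+i(i+1)(m+2).$$
The first statement of Theorem B is the case $B=0$, $m=\lambda_{j+1}$ of the following.

**Theorem 4.1.** *For all $A$, $B$ and $i\geq0$, every thin constituent of $H_i(\mathfrak u(A|B))$ has height $\leq h_i$.*

*Proof.* We induct on $i$, the case $i=0$ being clear. Let $i\geq1$, and let $M$ be a thin constituent of $H_i(\mathfrak u(A|B))_w$ of height $k$. As $h_i\geq j+2i$, we may assume that $k\geq j+2i$. Choose $N\geq\max(w,1)$ and give $M$ weight $w$, so that $H^i(G(A|B);M)\neq0$ by (1).

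Write $A=X\oplus Y$ with $\dim X=k-i$. Then $\dim Y\geq i$.

**Step 1. Restricting to a parabolic subgroup.** Let $P\subset G(A|B)$ be the subgroup which preserves the subalgebra generated by $X\oplus B$. It contains $G(Y|X\oplus B)$. By Proposition 3.1, restriction to the latter group is injective in degree $i$, so $H^i(P;M)\neq0$.

The Levi factor of $P$ is $\mathrm{GL}(X)\times\mathrm{GL}(Y)\times\mathbb G_m$. In weights $\leq N$, the Lie algebra of its unipotent radical agrees with
$$\mathfrak p=\mathfrak u(X|B)\ltimes\mathfrak u(Y|X\oplus B),$$
where the first factor acts as zero on $Y$. The action of $\mathfrak p$ on $M$ factors through its quotient $\mathfrak n=\mathrm{Hom}(Y,X)$. The kernel of $\mathfrak p\to\mathfrak n$ is
$$\mathfrak q=\mathfrak u(X|B)\ltimes\mathfrak v,\qquad\text{where}\quad \mathfrak v=\mathrm{Hom}\big(Y,\,B\oplus L_{\geq2}(X\oplus Y\oplus B)\big).$$

By the Hochschild–Serre spectral sequence of this extension, there are $s$ and $t$ with $s+t=i$ and
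$$H^s\big(\mathfrak n;\mathrm{Hom}(H_t(\mathfrak q)_w,M)\big)^{\mathrm{GL}(X)\times\mathrm{GL}(Y)}\neq0.$$
The space $H_t(\mathfrak q)_w$ is finite-dimensional. Filter it by degree in $Y$; then $\mathfrak n$ acts trivially on the associated graded. It follows that some irreducible representation $M_X\otimes M_Y$ occurs in both $H^s(\mathfrak n;M)$ and $H_t(\mathfrak q)$. Lemma 2.2 applies to it.

**Step 2. Cutting words at the letters of $Y$.** From now on put $L=L(X\oplus B)$, and let $R=T(X\oplus B)$, with augmentation ideal $R^+$. By Lazard elimination [Bo, Ch. II, §2.9], the ideal generated by $Y$ in $L(X\oplus Y\oplus B)$ is the free Lie algebra on $R\otimes Y$, embedded by $r\otimes y\mapsto\mathrm{ad}(r)(y)$.

The action of $\mathfrak u(X|B)$ on $\mathfrak v$ is by postcomposition. So the grading by degree in $Y$ splits the $\mathfrak u(X|B)$-module $\mathfrak v$ into the summands
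$$\mathfrak v_{-1}=Y^\vee\otimes\ker(L\to X),\qquad \mathfrak v_0=Y^\vee\otimes R^+\otimes Y,\qquad \mathfrak v_d=Y^\vee\otimes L_{d+1}(R\otimes Y)\quad(d\geq1).$$
Since $L_{d+1}(-)$ is a natural summand of the $(d+1)$st tensor power, $\mathfrak v_d$ has width $\leq d+1$ for every $d\geq0$.

The Hochschild–Serre spectral sequence of the subalgebra $\mathfrak u(X|B)\subset\mathfrak q$ starts from $H_*(\mathfrak u(X|B);\Lambda^*\mathfrak v)$. So $M_X\otimes M_Y$ occurs in
$$H_p\big(\mathfrak u(X|B);\ \Lambda^e\mathfrak v_{-1}\otimes\mathfrak v_{d_1}\otimes\dots\otimes\mathfrak v_{d_q}\big)\tag{2}$$
for some $d_1,\dots,d_q\geq0$, where $p+e+q+s=i$. Comparing degrees in $Y$ and using Lemma 2.2(2) gives
$$d_1+\dots+d_q=e+\deg M_Y\leq e+s+2im.\tag{3}$$

We cannot have $q=s=0$. Indeed, if $q=0$ then $M_Y$ occurs in a tensor power of $Y^\vee$ and so has height zero, which for $s=0$ contradicts Lemma 2.2(3). Thus
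$$p+e\leq i-1.\tag{4}$$

**Step 3. Applying the induction hypothesis.** Put $F=Y^\vee\otimes L$ and $Q=Y^\vee\otimes X$. There is an exact sequence $0\to\mathfrak v_{-1}\to F\to Q\to0$, in which $\mathfrak u(X|B)$ acts trivially on $Q$. It gives an exact Koszul complex
$$0\to\Lambda^e\mathfrak v_{-1}\to\Lambda^eF\to\Lambda^{e-1}F\otimes Q\to\dots\to\mathrm{Sym}^eQ\to0.$$
Insert this into (2) and forget the action of $\mathrm{GL}(Y)$. We find that, for some $0\leq u\leq e$, the representation $M_X$ occurs in
$$H_{p+u}\big(\mathfrak u(X|B);\Phi\big)\otimes X^{\otimes u},\qquad \Phi=\Lambda^{e-u}F\otimes\mathfrak v_{d_1}\otimes\dots\otimes\mathfrak v_{d_q}.$$
By (3), the module $\Phi$ has width at most
$$(e-u)+\sum_{l=1}^q(d_l+1)\ \leq\ 2e+q+s+2im-u\ \leq\ 2i(m+1)-u.$$

Choose a constituent $M'$ of $H_{p+u}(\mathfrak u(X|B);\Phi)$ such that $M_X$ occurs in $M'\otimes X^{\otimes u}$. By Pieri's rule and Lemma 2.2(1), $M'$ is thin and has height $\geq k-2i-u$. By (4) we have $p+u\leq i-1$. The induction hypothesis and Corollary 3.2 therefore give
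$$k-2i-u\ \leq\ h_{i-1}+2i(m+1)-u.$$
Hence $k\leq h_{i-1}+2i(m+2)=h_i$. ∎

Applying Corollary 3.2 once more gives the version with coefficients.

**Corollary 4.2.** *Let $\Phi$ be a $\mathfrak d_n$-module of width $\leq\ell$, for example $L(V)^{\otimes\ell}$ or $T(V)^{\otimes\ell}$. If $V_{\lambda,\mu}$ occurs in $H_i(\mathfrak d_n;\Phi)$, then for every $j\geq 0$ the partition $\lambda$ has at most $j+i(i+1)(\lambda_{j+1}+2)+\ell$ rows.* ∎

## 5. Stability: finishing the proofs of Theorems A and B

We first record that a single isotypic part of the Chevalley–Eilenberg complex stabilises at a rank which depends on the number of rows, and not on the weight.

**Lemma 5.1.** *The multiplicity of $V_{\lambda,\mu}$ in $\Lambda^r\mathfrak d_n$ vanishes if $|\mu|>r$. It is independent of $n$ for $n\geq\ell(\lambda)+r$.*

*Proof.* The representation $\Lambda^r\mathfrak d_n$ is a sum of products $S_\nu(V)\otimes S_\kappa(V^\vee)$ of Schur functors with $|\kappa|=r$, with coefficients independent of $n$. The multiplicity of $V_{\lambda,\mu}$ in such a product equals the multiplicity of $S_\nu(V)$ in $V_{\lambda,\mu}\otimes S_\kappa(V)$. By the Littlewood–Richardson rule it vanishes unless $\nu\supset\lambda$ and $|\nu/\lambda|=r-|\mu|$.

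Suppose that these conditions hold and that $n\geq\ell(\lambda)+r$. Then $\ell(\nu)+\ell(\mu)\leq n$. The skew shape which appears in the rule is thus the union of $\nu/\lambda$ and a rotated copy of $\mu$, and these two pieces share no row or column. So the number of Littlewood–Richardson tableaux does not depend on $n$. ∎

**Lemma 5.2.** *The multiplicity of $V_{\lambda,\mu}$ in $H_i(\mathfrak d_n)$ is independent of $n$ for $n\geq\ell(\lambda)+i+1$.*

*Proof.* We use the usual description of invariant cochains by graphs, as in [Do]. Put $a=|\lambda|$ and $b=|\mu|$. Let $V_{[a,b]}$ be the quotient of $V^{\otimes a}\otimes(V^\vee)^{\otimes b}$ by the images of all insertions of $\mathrm{id}_V$. For the action of $\mathfrak S_a\times\mathfrak S_b$ on it, the multiplicity space of the Specht module $S^\lambda\otimes S^\mu$ is $V_{\lambda,\mu}$, or zero if $\ell(\lambda)+\ell(\mu)>n$ [Koi].

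By the first fundamental theorem of invariant theory, $\mathrm{Hom}_{\mathrm{GL}_n}(\Lambda^r\mathfrak d_n,V_{[a,b]})$ is spanned by contraction patterns. These are directed graphs with $r$ vertices, $a$ labelled free inputs and $b$ labelled free outputs. Each vertex has one output and is decorated by a linear functional on a component of the Lie operad. There are no edges without vertices, since these vanish in $V_{[a,b]}$.

The bracket of $\mathfrak d_n$ is itself a sum of contractions. So the Chevalley–Eilenberg differential acts on the patterns by splitting vertices, through a formula which does not involve $n$. Taking multiplicity spaces, we obtain a degreewise finite-dimensional complex $\mathcal G^*$, independent of $n$, together with surjections of complexes
$$\mathcal G^*\longrightarrow\mathrm{Hom}_{\mathrm{GL}_n}(\Lambda^*\mathfrak d_n,V_{\lambda,\mu}).$$

In each degree these are isomorphisms for large $n$, by the second fundamental theorem. By Lemma 5.1, in degrees $r\leq i+1$ the target already has its eventual dimension when $n\geq\ell(\lambda)+i+1$. For such $n$ the surjection is therefore an isomorphism in these degrees, and hence on $i$th cohomology. ∎

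*Proof of Theorem B.* The first statement was proved in Section 4. Put $h=j+i(i+1)(\lambda_{j+1}+2)$. If $\ell(\lambda)>h$, then the multiplicity of $V_{\lambda,\mu}$ in $H_i(\mathfrak d_n)$ is zero for all $n$. If $\ell(\lambda)\leq h$, then it is independent of $n$ for $n\geq h+i+1$, by Lemma 5.2. ∎

*Proof of Theorem A.* By Lemma 5.1, only pairs with $|\lambda|\leq w+i$ can occur in $H_i(\mathfrak d_n)_w$, in any rank. Put $c=\sqrt{i(i+1)(w+i)}$ and $j=\lfloor c\rfloor$. Then $\lambda_{j+1}\leq(w+i)/(j+1)\leq (w+i)/c$, so
$$j+i(i+1)(\lambda_{j+1}+2)+i+1\ \leq\ 2c+(2i+1)(i+1)\ \leq\ (2i+1)\big(\sqrt{w+i}+i+1\big).$$
Now apply Theorem B. ∎

## 6. Further remarks

### 6.1. The limit of the method

Corollary 3.2 gives no information once the width reaches the rank, and new classes do appear at that point. For $n\geq2$, the lowest weight part of $\Lambda^{n+1}L(V)$ is $\Lambda^nV\otimes\Lambda^2V$, and it survives in $H_0(\mathfrak d_n;\Lambda^{n+1}L(V))$. In the proof of Theorem 4.1, modules of this width arise when the last rows of $\lambda$ have length comparable to $n$. We do not know whether, for fixed $i$ and large $n$, the homology $H_i(\mathfrak d_n)$ is stable in all weights.

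### 6.2. The Johnson homomorphism

In weights $\geq2$, the Johnson image of the lower central series of $\mathrm{IA}_n$ lies in the kernel of a trace map from $\mathfrak d_n$ to cyclic words. Satoh [Sa] showed that stably the two agree. Injectivity in a quadratic range would thus call for an analogue of Theorem A, for $i\leq2$, for the trace-free derivations.

Step 1 of the proof of Theorem 4.1 uses that automorphisms act transitively on tuples which omit only a few generators. For trace-free automorphisms, this requires that every trace be the trace of a derivation moving only those few generators. We have not been able to prove this, and we make no claim about the kernel of the Johnson homomorphism.
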